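\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pf}{Pf}

\title{Survival exponents for annihilating random walks\\ near a free interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For annihilating random walks started from the positive integers, Frachebourg, Krapivsky and Redner predicted in 1998 that the survival probability of the $n$-th particle decays with an exponent which depends only on the parity of $n$. We prove this prediction. The odd exponent $\alpha$ and the even exponent $\beta$ satisfy $\frac3{16}\le\alpha\le\frac14$ and $\alpha+\frac12\le\beta\le\frac12+\frac{2\log2}{\pi}$. This supplies the two bounds that those authors asked for, although the exact values remain unknown. The main new input is a concavity property, which implies that a walker among annihilating traps is never safer than one at rest. We also prove that the domain survival exponent of the zero-temperature Potts chain exists.
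\end{abstract}

\section{Introduction}

Annihilating random walks are among the simplest reaction-diffusion systems. Particles move independently on $\bbZ$, and two particles that meet both disappear. They are also the domain walls of the Ising chain under zero-temperature Glauber dynamics. Thanks to duality and to a Pfaffian structure, the configuration at a fixed time is very well understood.

Much less is known about events that involve the whole history. Their probabilities are expected to decay with nontrivial \emph{persistence exponents}; see \cite{BMS} for a survey. The best known one governs the probability that a fixed site is never visited. It was found by Derrida, Hakim and Pasquier \cite{DHP}, and a rigorous treatment for Brownian particles is given in \cite{FTZ}. When the fixed site is replaced by a moving particle, the Pfaffian formulas have to be averaged over its trajectory, and no solution is known. As far as we are aware, even the existence of the exponents considered below was open.

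Our argument has three parts. First, we prove that the probability of avoiding a fixed site is concave in the position of that site. Second, we establish the existence of an exponent for staying on one side of a random moving wall. Third, we compare different walls, and carry out two exact computations.

\subsection{Main results on the survival exponents}

Unless stated otherwise, all walks run in continuous time and jump to each neighbor at rate $1$. Start one particle from each site of $\{1,2,\dots\}$, and let $S_n(t)$ be the probability that the particle started from $n$ is alive at time $t$. If every site of $\bbZ$ were occupied, this probability would be of order $t^{-1/2}$. On the basis of simulations and scaling arguments, Frachebourg, Krapivsky and Redner \cite{FKR} predicted that the free interface produces exactly two new exponents, one on each side of $\frac12$.

\begin{theorem}\label{thm:parity}
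There are constants $\alpha$ and $\beta$ such that for every fixed $n\ge1$, as $t\to\infty$,
\[
S_n(t)=t^{-\alpha+o(1)}\ \text{ if $n$ is odd},\qquad S_n(t)=t^{-\beta+o(1)}\ \text{ if $n$ is even}.
\]
\end{theorem}

\begin{theorem}\label{thm:bounds}
These exponents satisfy
\[
\frac3{16}\le\alpha\le\frac14\qquad\text{and}\qquad \alpha+\frac12\le\beta\le\frac12+\frac{2\log 2}{\pi}.
\]
\end{theorem}

In \cite{FKR}, the inequality $\alpha\le\frac14$ is deduced from a comparison with a simplified collision rule, which is justified on physical grounds. The authors report that they could find neither a rigorous lower bound on $\alpha$ nor an upper bound on $\beta$ better than $\frac32$. Theorem~\ref{thm:bounds} provides both. It does not reach the lower bounds $\frac{3\sqrt3}{8\pi}\approx0.2067$ and $\frac34$ that they propose heuristically.

\begin{center}
\begin{tabular}{||c c c||}
\hline
Exponent & Simulation \cite{FKR} & Theorem~\ref{thm:bounds}\\ \hline\hline
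$\alpha$ & $0.225\pm0.005$ & $[0.1875,\ 0.25]$\\
$\beta$ & $0.865\pm0.015$ & $[0.6875,\ 0.9413]$\\ \hline
\end{tabular}
\end{center}

The same method applies to a problem of Krapivsky and Ben-Naim \cite{KB}. Give the spins of a chain independent uniform values in $\{1,\dots,q\}$, and let each spin copy each of its neighbors at rate $1$. A domain is a maximal interval of equal spins. It may merge with other domains of the same value, and it dies when its length reaches zero.

\begin{theorem}\label{thm:domain}
For each $q\ge2$ there is $\psi(q)\in(0,\frac12]$ such that the domain of a given spin is alive at time $t$ with probability $t^{-\psi(q)+o(1)}$.
\end{theorem}

The simulations in \cite{KB} give $\psi(2)\approx0.126$.

\subsection{A Pascal principle for annihilating traps}

The bound $\alpha\ge\frac3{16}$ comes from the following inequality, which holds at all times and for all initial conditions.

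\begin{theorem}\label{thm:pascal}
Start annihilating walks from any subset of $\bbZ\setminus\{0\}$. Let $X$ be an independent walk from $0$, which jumps to each neighbor at some rate $D\ge0$. Then for all $t\ge0$,
\[
\bbP(X\text{ meets no particle by time }t)\le\bbP(\text{no particle visits }0\text{ by time }t).
\]
\end{theorem}

The reaction is essential here. Among two non-reacting traps on its right, a walker at rest survives with probability of order $t^{-1}$, whereas the order is $t^{-3/4}$ when $D=1$; see \cite{KR}.

\subsection{Outlook and perspectives}

\subsubsection{Related work}
\begin{itemize}
\item For a Poisson system of independent traps, the fact that staying at rest is optimal is known as the Pascal principle \cite{MOBC,DGRS}. For reacting traps, the exponent of a diffusing test particle was computed to first order in perturbation theory by Monthus \cite{Mon}.
\item The Pfaffian identity \eqref{eq:pf} is of a classical type; see \cite{Ste,DHP,TZ}. What we add is its continuation in one variable past the other particles, and the positive representation \eqref{eq:mixture} of this continuation.
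\item Section~\ref{sec:exist} follows a scheme that is familiar for Gaussian processes, see e.g.\ \cite{DM}: positive correlations give one inequality, and a decoupling of blocks gives the other.
\end{itemize}

\subsubsection{Open questions}
\begin{itemize}
\item What are the exact values of $\alpha$, $\beta$ and $\psi(q)$? We have no conjectural formula.
\item Do the heuristic lower bounds of \cite{FKR} hold? The bound $\beta\ge\frac34$ would follow from Theorem~\ref{thm:bounds} and the inequality $\alpha+\beta\ge1$, which agrees with the simulations.
\end{itemize}

\section{Concavity of the survival probability}\label{sec:concave}

We fix notation in Section~\ref{subsec:prelim}. In Section~\ref{subsec:swap} we prove an inequality for exchanging two neighboring colors, and in Section~\ref{subsec:shift} we deduce Theorem~\ref{thm:pascal}.

\subsection{Preliminaries on the voter model}\label{subsec:prelim}

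We label the bond $\{i,i+1\}$ by $i$. Each bond is black ($\bullet$) or white ($\circ$), and copies each of its two neighbors at the rings of independent rate $1$ clocks. Let $A_t$ be the set of black bonds. Place a particle at the site $x$ when the bonds $x-1$ and $x$ have different colors. These particles are annihilating walks. If $A_0$ is bounded below, the leftmost particle is at
\[
L_t:=\min A_t .
\]

The clocks define two families of coalescing walks. The \emph{backward path} of a bond traces its ancestors. A \emph{forward path} at the site $x$ moves right when the bond $x$ copies $x-1$, and left when $x-1$ copies $x$. Particles travel along forward paths, and the two families do not cross. In particular, after any time $s$, the process $L$ stays weakly to the right of the forward path started from $(L_s,s)$.

Let $Y$ be the difference of two independent walks from $0$. Then $p_j(t):=\bbP(Y_t=j)=e^{-4t}I_j(4t)$, where $I_j$ is the modified Bessel function. By reflection, two walks at distance $\ell$ do not meet by time $t$ with probability
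\begin{equation}\label{eq:pi}
\pi_\ell(t)=\bbP(-\ell<Y_t\le\ell).
\end{equation}
Since $\pi_{\ell+1}-\pi_\ell=p_\ell+p_{\ell+1}$ decreases with $\ell$, the map $\ell\mapsto\pi_\ell(t)$ is concave on $\{0,1,\dots\}$. If $\tau_y$ is the hitting time of $0$ by a walk from $y$, then $\bbP(\tau_y>t)=\pi_y(t/2)$.

For $A\subset\bbZ$, we set
\[
u_t(A):=\bbP\big(A_s\subset\{1,2,\dots\}\text{ for all }s\le t\ \big|\ A_0=A\big).
\]
This is a decreasing function of $A$, and it vanishes if $A$ contains a bond $i\le0$.

\subsection{Exchanging two neighboring colors}\label{subsec:swap}

\begin{lemma}\label{lem:swap}
Let $y\ge1$. Fix the colors of all bonds other than $y-1$ and $y$, with finitely many of them black. As a function of the two remaining colors,
\[
u_t(\bullet\circ)\le\tfrac12\big(u_t(\circ\circ)+u_t(\bullet\bullet)\big)\le u_t(\circ\bullet).
\]
\end{lemma}

\begin{proof}
For independent walks from $a,b\ge0$, with $(a,b)\ne(0,0)$, let
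\[
F_t(a,b):=\bbP(\tau_a\wedge\tau_b>t)+2\,\bbP(\tau_b\le t,\ \tau_b<\tau_a).
\]
For $a,b\ge1$, this function solves the discrete heat equation in $(a,b)$ with $F_0=1$, and
\begin{equation}\label{eq:F}
F_t(0,b)=0,\qquad F_t(a,0)=2,\qquad F_t(a,b)+F_t(b,a)=2 .
\end{equation}
In particular $F_t(a,a)=1$. We also write $u_t$ as a function of the particle positions. Then
\begin{equation}\label{eq:pf}
u_t(x_1,\dots,x_{2r})=\Pf\big(F_t(x_i,x_j)\big)_{i<j}.
\end{equation}
Indeed, for $1\le x_1<\dots<x_{2r}$ the right side solves the heat equation with initial value $1$. It vanishes when $x_1=0$. When $x_i=x_{i+1}$, a row and column operation reduces it to the Pfaffian without these two variables. The backward equation of the particle system has a unique bounded solution, so \eqref{eq:pf} follows, including in these boundary cases.

Now take an odd number of points $x_1<\dots<x_r$ and any $z\ge0$. Define
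\[
V_t(z,x):=\sum_{j=1}^r(-1)^{j+1}F_t(z,x_j)\,u_t(x\setminus x_j).
\]
This is the Pfaffian in which $z$ is listed first, whatever its position. For $z\geq1$ and $x_1\ge1$, it solves the heat equation in $(z,x)$ with initial value $1$. It reduces as above when $x_i=x_{i+1}$. By \eqref{eq:F}, it vanishes when $z=0$, and equals $2u_t(x\setminus x_1)$ when $x_1=0$.

Run annihilating walks $x(\cdot)$ from $x$, and an independent walk from $z$ that does not react with them. Let $\sigma$ be the first time that a particle of $x(\cdot)$ is at $0$. Optional stopping at $t\wedge\sigma\wedge\tau_z$ gives
\begin{equation}\label{eq:mixture}
V_t(z,x)=\bbP(\sigma>t)\,\pi_z(t/2)+2\,\bbE\Big[\mathbf 1_{\sigma\le t}\;u_{t-\sigma}\big(x(\sigma)\setminus\{0\}\big)\,\pi_z(\sigma/2)\Big].
\end{equation}
Hence $z\mapsto V_t(z,x)$ is concave on $\{0,1,\dots\}$ whenever $x_1\ge1$.

Consider one of the colorings $\bullet\circ$ and $\circ\bullet$. We may assume that all bonds $i\le0$ are white in it, since otherwise the corresponding inequality is trivial. There is a particle at $y$. Let $x$ list the other particles, and let $k$ of them lie to the left of $y$. Move the particle at $y$ to $z\in\{y-1,y,y+1\}$. In \eqref{eq:pf}, bring its row and column to the first position, and use $-F_t(x_j,z)=F_t(z,x_j)-2$ for $j\le k$. We obtain
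\[
u_t(x_1,\dots,x_k,z,x_{k+1},\dots,x_r)=(-1)^kV_t(z,x)+\text{(a term independent of $z$)}.
\]
The choices $z=y\pm1$ give the colorings $\circ\circ$ and $\bullet\bullet$ in some order. The integer $k$ is even for $\circ\bullet$ and odd for $\bullet\circ$. Both inequalities therefore follow from the concavity of $V_t$.
\end{proof}

\subsection{Translations, and proof of Theorem~\ref{thm:pascal}}\label{subsec:shift}

\begin{proposition}\label{prop:concave}
For all $A\subset\{1,2,\dots\}$ and $t\ge0$, we have $u_t(A+1)+u_t(A-1)\le2u_t(A)$.
\end{proposition}

\begin{proof}
Since $u_t(A\cap[1,N])\downarrow u_t(A)$, we may assume that $A$ is finite. Let
\[
d_t(A):=2u_t(A)-u_t(A+1)-u_t(A-1).
\]

Suppose first that $A=\{1=i_1<\dots<i_r\}$, so that $u_t(A-1)=0$. As $i_{j+1}\ge i_j+1$, we can pass from $A+1$ to $A\setminus\{1\}$ by deleting the last black bond and moving the others to the right. By monotonicity and Lemma~\ref{lem:swap}, none of these operations decreases $u_t$. The second inequality of that lemma, with $y=1$, now gives
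\[
u_t(A+1)\le u_t(A\setminus\{1\})\le2u_t(A).
\]
Thus $d_t(A)\ge0$.

If $1\notin A$, then $d_0(A)=0$. Moreover $d_t$ solves the backward equation at $A$, because the dynamics commutes with translations. The process $L$ moves left only by unit steps. With $\sigma$ its hitting time of $1$, we get $d_t(A)=\bbE[\mathbf 1_{\sigma\le t}\,d_{t-\sigma}(A_\sigma)]\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pascal}]
Color the two bonds at the origin white. Until $X$ meets a particle, the systems on its two sides evolve independently. Let $A_s$ describe the right system, and $A'_s$ the mirror image of the left one. Put
\[
a(x):=u_{t-s}(A_s-x),\qquad b(x):=u_{t-s}(A'_s+x).
\]
Before the meeting, both functions have a nonpositive discrete Laplacian at $x=X_s$, by Proposition~\ref{prop:concave}. By Lemma~\ref{lem:swap} and monotonicity, $a$ is nonincreasing and $b$ is nondecreasing. Therefore, at this point,
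\[
\Delta(ab)=a\,\Delta b+b\,\Delta a+\sum_\pm\big(a(x\pm1)-a(x)\big)\big(b(x\pm1)-b(x)\big)\le0 .
\]
The process $a(X_s)b(X_s)$, stopped at the meeting, is a martingale when $D=0$. In general it has drift $D\Delta(ab)$, so it is a supermartingale. Comparing its expectations at $s=0$ and $s=t$ proves the theorem.
\end{proof}

\section{Existence of the exponents}\label{sec:exist}

In this section we study the probability that $L$ stays to the right of an independent wall. Section~\ref{subsec:walls} introduces the walls and states the result. Section~\ref{subsec:window} treats a bounded range of time scales, and Section~\ref{subsec:blocks} puts many such ranges together.

\subsection{Four types of walls}\label{subsec:walls}

The initial set $A_0$ is one of the following:
\begin{enumerate}
\item[(a)] the set of odd positive integers, in which case we put $\rho=\frac12$;
\item[(b)] a random set containing each positive integer independently with probability $\rho\in(0,1)$.
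\end{enumerate}
Case (a) corresponds to one particle at each positive site. For even $m\geq0$, let $L^m$ be the leftmost black bond when the same clocks are applied to $A_0\cap(m,\infty)$. In both cases $L^m$ has the law of $L+m$.

The wall $W$ is independent of $L$, and has one of four types.
\begin{itemize}
\item \emph{Type 0.} $W\equiv0$.
\item \emph{Type 1.} $W$ is a walk from $0$.
\item \emph{Type 2.} $W$ is the upper one of two walks $(B,W)$, started from $(-k,0)$ with $k\ge1$ and conditioned never to meet.
\item \emph{Type 3.} $W=1-L'$, where $L'$ is an independent copy of $L$.
\end{itemize}
For types 1 and 2, we also allow the walks to be frozen during the time interval $[0,1]$.

The law $\bbP^\uparrow$ in type 2 is the Doob transform of the law of two free walks by their gap $G=W-B$:
\begin{equation}\label{eq:doob}
\bbP^\uparrow(\mathcal E)=k^{-1}\,\bbE\big[G_t\,;\ G>0\text{ on }[0,t],\ \mathcal E\big]
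\end{equation}
for events $\mathcal E$ observed by time $t$. Each walker steps away from the other at rate $1+1/G$, and towards it at rate $1-1/G$. These rates make the pair monotone for the coordinatewise order. The gap is the discrete three-dimensional Bessel walk, and $B+W$ makes an independent fair step whenever $G$ jumps. So in the diffusive limit, $W$ converges to a linear combination of a Brownian motion and an independent Bessel process started from $0$; see \cite{Pit}. This limit does not depend on $k$, and its maximum on $[0,1]$ has Gaussian tails.

\begin{proposition}\label{prop:exist}
There is $\gamma\in[0,\infty]$, depending only on $\rho$ and on the type of the wall, such that
\[
\lim_{t\to\infty}\frac{\log\bbP(L>W\text{ on }[0,t])}{\log t}=-\gamma .
\]
For type 3, we have $\gamma>0$.
\end{proposition}

We will use the following theorem of Harris \cite{Har}. Suppose that a monotone Markov process jumps only between comparable states, and starts from a product measure. Then any two decreasing events of its trajectory are positively correlated. The theorem is stated for finite state spaces, and extends to our processes by truncation. It applies to walks, to the pair $(B,W)$, and to the voter model with any finite number of linearly ordered colors. The property is also preserved by independent products. In particular, all events of the form $\{L>W\text{ on an interval}\}$ are positively correlated.

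\subsection{A bounded range of scales}\label{subsec:window}

Below, $n\to\infty$ through the reals. The constants $c,C>0$ depend at most on $\rho$ and the type of the wall, unless another dependence is indicated.

\begin{lemma}\label{lem:fdd}
The process $(L_{ns}/\sqrt n)_{s>0}$ converges in finite-dimensional distributions. The limit $\cL$ depends only on $\rho$, and its marginals have no atoms.
\end{lemma}

\begin{proof}
Consider first the colors of finitely many bonds $\lfloor x_i\sqrt n\rfloor$ at times $ns_i$. Their backward paths converge to coalescing Brownian motions. In case (b), distinct positive ancestors have independent colors.

In case (a), stop the backward paths at time $\sqrt n$. With probability tending to $1$, those that are still distinct are at distance at least $n^{2/5}$ from each other and from $0$, and they move by less than $n^{1/3}$ afterwards. They can thus be replaced by independent walks, whose final parities are asymptotically fair. So the colors converge jointly in law, with the same limit as in case (b).

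Next, we approximate the event $\{L_{ns}>x\sqrt n\}$ by the event that all bonds on a grid in $[-M\sqrt n,x\sqrt n]$ are white. The grid has mesh $\ell\sim\delta\sqrt n$, and it contains the last bond of this interval. An error requires either a black bond to the left of the grid, or two particles between consecutive grid bonds.

The first event is unlikely for large $M$, as $L$ dominates a walk. For the second, the forward paths from time $0$ occupy $\ell\pi_1$ of $\ell$ given consecutive sites on average, and at least one of them with probability $\pi_\ell$. They occupy two or more with probability at most $\ell\pi_1-\pi_\ell$, which is $O(\delta^3)+o(1)$ by \eqref{eq:pi}. We sum over the $O(M/\delta)$ cells, and let $\delta\to0$ and then $M\to\infty$. Finally, $\bbP(L_{ns}=y)\le\pi_1(ns)=O(n^{-1/2})$ uniformly in $y$, which excludes atoms.
\end{proof}

For $T>1$, let $P_n(T):=\bbP(L>W\text{ on }[n,nT])$.

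\begin{lemma}\label{lem:window}
The limit $P(T)=\lim_nP_n(T)$ exists, and depends only on $\rho$ and the type of the wall. Moreover, $P(TT')\ge P(T)P(T')$.
\end{lemma}

\begin{proof}
Take a grid of mesh $\eta$ in $[1,T]$, containing both endpoints. Let $Q_n$ be the probability that $L_{ns}>W_{ns}$ at all grid points $s$. Clearly $P_n(T)\le Q_n$. By Lemma~\ref{lem:fdd} and independence, $Q_n$ has a limit that depends only on the grid, on $\rho$ and on the type.

Let $m\sim\eps\sqrt n$ be even. If the forward paths from $1$ and $m+1$ meet by time $n$, then $L=L^m$ from time $n$ on. Hence
\[
\bbP(L_{ns}>W_{ns}+m\text{ at all grid points})\ge Q_n-\pi_m(n)\ge Q_n-C\eps .
\]
Starting from each grid time, $L$ dominates a fresh walk. So the probability that $L$ drops by $m/2$ within some grid interval tends to $0$, as $n\to\infty$ and then $\eta\to0$. The same holds for a rise of $W$ by $m/2$: for type 3 by the same argument, and otherwise by convergence to a continuous process. Thus $P_n(T)\ge Q_n-(C+1)\eps$ for small $\eta$ and large $n$, which proves convergence.

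The last assertion follows from Harris' inequality $P_n(TT')\ge P_n(T)P_{nT}(T')$.
\end{proof}

By Fekete's lemma we can define
\begin{equation}\label{eq:gamma}
\gamma:=\lim_{T\to\infty}\frac{-\log P(T)}{\log T}=\inf_{T>1}\frac{-\log P(T)}{\log T}\in[0,\infty].
\end{equation}
The next lemma shows that giving $L$ a head start helps very little.

\begin{lemma}\label{lem:start}
Let $K\ge1$, and let $m=m(n)\le4K\sqrt n$ be even and nonnegative. Then
\[
\limsup_{n\to\infty}\bbP(L+m>W\text{ on }[n,nT])\le e^{CK}\big(P(T)+e^{-cK^2}\big).
\]
\end{lemma}

\begin{proof}
Recolor the bonds of $A_0\cap[1,m]$ gray, and order the colors as white $<$ gray $<$ black. Then $L^m$ is the leftmost black bond, and $L$ is the leftmost bond that is not white. The events
\[
\mathcal E:=\{L^m>W\text{ on }[n,nT]\},\qquad\mathcal E':=\{L_n>5K\sqrt n+1\}
\]
are both decreasing, so $\bbP(\mathcal E)\bbP(\mathcal E')\le\bbP(\mathcal E\cap\mathcal E')$.

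Gray bonds stay to the left of the forward path from $m+1$. Unless this path has moved by more than $K\sqrt n$ at time $n$, the event $\mathcal E'$ forces gray to be extinct at that time, and then $L=L^m$ afterwards. Hence
\[
\limsup_n\bbP(\mathcal E\cap\mathcal E')\le P(T)+e^{-cK^2}.
\]

It remains to bound $\bbP(\mathcal E')$ from below. At time $n$, all bonds $i\le0$ are white with probability at least $\frac12$. Any given interval of $\lceil\sqrt n\rceil$ bonds is white with probability at least $c$, since it is enough that the backward paths from its ends coalesce and lead to a white ancestor. Applying Harris' inequality to $O(K)$ such events gives $\bbP(\mathcal E')\ge e^{-CK}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}\label{subsec:blocks}

By Harris' inequality,
\[
\bbP(L>W\text{ on }[0,T^N])\ge\bbP(L>W\text{ on }[0,1])\prod_{j<N}P_{T^j}(T).
\]
All factors are positive. Lemma~\ref{lem:window} and \eqref{eq:gamma} therefore give the lower bound with exponent $\gamma$. We now prove the upper bound.

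\medskip\noindent\textbf{Step 1. Independent blocks.}
Let $T$ be large. Put $K:=(\log T)^{2/3}$, $\lambda:=100K^2T$ and $n_j:=\lambda^j$ for $j\ge1$. When $j$ is fixed, we write $n=n_j$ and $H=K\sqrt{nT}$, and we let $m$ be an even integer in $[K\sqrt n,K\sqrt n+2]$. The space-time regions
\[
\mathcal D_j:=\big([-5H,5H]\times[0,nT]\big)\setminus\big([-\sqrt n,\sqrt n]\times[0,n]\big)
\]
are pairwise disjoint. For $s\in[n,nT]$, let $\wh L_s$ be the leftmost black bond at time $s$ whose backward path stays in $\mathcal D_j$, or $+\infty$ if there is none. Then $\wh L\ge L$, and $\wh L$ depends only on the clocks and initial colors in $\mathcal D_j$.

Set $\wh W:=1-\wh{L'}$ for type 3, and $\wh W:=W$ otherwise. The event that $L>W$ on $[0,n_{N+1}]$ implies
\[
\mathcal E_j:=\{\wh L>\wh W\text{ on }[n_j,n_jT]\}\qquad\text{for all }j\le N.
\]

For large $j$, the following hold with probability at least $1-Ce^{-cK^2}$:
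\begin{itemize}
\item the forward path from $m+1$ stays above $\sqrt n+1$ until time $n$, and above $1-H$ until time $nT$;
\item the forward path from $\lceil3H\rceil$ stays in $(H,5H)$ until time $nT$.
\end{itemize}
In that case, if $L^m_s\le H$, then the backward path of the bond $L^m_s$ is trapped between these two paths. It stays in $\mathcal D_j$, and we obtain
\begin{equation}\label{eq:local}
L^m_s>1-H,\qquad\text{and}\qquad L^m_s\le H\ \Longrightarrow\ \wh L_s\le L^m_s,\qquad\text{for all }s\in[n,nT].
\end{equation}

\medskip\noindent\textbf{Step 2. The cost of one block.}
Let $\mathcal F_j$ be generated by the clocks and initial colors in $\mathcal D_1,\dots,\mathcal D_{j-1}$ (for both copies in type 3), and, in types 1 and 2, by the wall and $B$ up to time $n_j$. Write $Z=W$ for type 1 and $Z=B$ for type 2. Call the block $j$ \emph{good} if $Z_{n}\ge-m$. For types 0 and 3, every block is good.

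We claim that for large $j$, if the block $j$ is good, then
\begin{equation}\label{eq:block}
\bbP(\mathcal E_j\mid\mathcal F_j)\le\bbP(L+3m>W\text{ on }[n,nT])+Ce^{-cK^2}.
\end{equation}
For type 0 this follows from \eqref{eq:local}. For type 3 we apply \eqref{eq:local} to both copies: if $L^m_s+(L')^m_s\le1$, then both terms are at most $H$, so $\mathcal E_j$ fails.

For types 1 and 2, let $\wt W$ be an independent copy of the wall. When $\wt W_n\le m$, monotonicity implies that the future of $W$ after time $n$ stochastically dominates that of $\wt W-2m$. The events $\{\wt W_n>m\}$ and $\{\max_{[0,nT]}\wt W>H\}$ have probability at most $Ce^{-cK^2}$. So \eqref{eq:block} again follows from \eqref{eq:local}.

Fix $0<a<\gamma$; if $\gamma=0$ there is nothing to prove. We have $P(T)\le T^{-a}$ by \eqref{eq:gamma}. Also $e^{CK}$ and $\lambda/T$ are $T^{o(1)}$, while $e^{-cK^2}$ decays faster than any power of $T$. Let $\eps\in(0,1)$. By Lemma~\ref{lem:start}, once $T$ is large, the right side of \eqref{eq:block} is at most $\theta:=\lambda^{-a(1-\eps)}$ for all $j$ beyond some $j_0$.

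\medskip\noindent\textbf{Step 3. Most blocks are good.}
Suppose first that $Z$ is a free walk. Let $\xi_j$ be the absolute value of its increment on $[n_{j-1},n_j]$, divided by $\sqrt{n_j}$, with $n_0:=0$. The $\xi_j$ are independent, and
\[
\sum_{j\le N}|Z_{n_j}|/\sqrt{n_j}\le O(1)+2\sum_{j\le N}\xi_j .
\]
If at least $\eps N$ of the first $N$ blocks are bad and $N$ is large, then $\sum_{j\le N}\xi_j\ge\eps KN/3$. For fixed $v>0$, we have $\bbE e^{v\xi_j}\le3e^{v^2}$ for large $j$. Taking $v=\eps K/6$, we see that this event has probability $O\big((3e^{-\eps^2K^2/36})^N\big)$.

For type 2, by \eqref{eq:doob} and the Cauchy--Schwarz inequality, the probability is at most $O(\lambda^{N/2})$ times the square root of this bound. Since $K^2/\log\lambda\to\infty$, in both cases it is $O(\lambda^{-aN})$ when $T$ is large.

\medskip\noindent\textbf{Step 4. Conclusion.}
By Step 2 and successive conditioning,
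\[
\bbE\prod_{j_0\le j\le N}\mathbf 1_{\mathcal E_j}\,\theta^{-\mathbf 1\{j\text{ is good}\}}\le1.
\]
Together with Step 3, this yields
\[
\bbP(L>W\text{ on }[0,\lambda^{N+1}])\le\theta^{(1-\eps)N-j_0}+O(\lambda^{-aN}).
\]
Letting $\eps\to0$ and $a\uparrow\gamma$ proves the upper bound.

Finally, consider type 3. The bond $\lfloor-\sqrt{nT}\rfloor$ is black at time $nT$ with probability at least $c$, independently in the two copies. For large $T$ we have $3m<\sqrt{nT}$, so \eqref{eq:block} gives $\bbP(\mathcal E_j\mid\mathcal F_j)\le1-c^2/2$ for large $j$. Hence $\gamma>0$. \qed

\section{Derivation of the bounds}\label{sec:bounds}

For $\rho=\frac12$, let $\gamma_i$ be the exponent of Proposition~\ref{prop:exist} for a wall of type $i$. In Sections~\ref{subsec:free} and~\ref{subsec:cond} we prove the following proposition. The main theorems are deduced in Section~\ref{subsec:final}.

\begin{proposition}\label{prop:gamma}
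We have $\frac3{16}\le\gamma_0\le\gamma_1\le\frac14$ and $\gamma_1\le\gamma_2\le\frac{2\log2}\pi$.
\end{proposition}

For a path $w$, we write $f_t(w):=\bbP(L>w\text{ on }[0,t])$, with the initial condition (a).

\subsection{The static wall and the free wall}\label{subsec:free}

For $\rho=\frac12$, the limiting colors in Lemma~\ref{lem:fdd} form the continuum voter model with fair colors on $(0,\infty)$. Its interfaces are annihilating Brownian motions under the maximal entrance law on $(0,\infty)$; see \cite{TZ,HOV}. Thus $\cL$ has a right-continuous version, the leftmost particle of that system. We use the asymptotics of its non-crossing probability, predicted in \cite{DHP} and proved by FitzGerald, Tribe and Zaboronski \cite{FTZ}: for each $b>0$,
\begin{equation}\label{eq:FTZ}
\bbP(\cL>-b\text{ on }(0,T])=T^{-3/16+o(1)}.
\end{equation}

For type 0, restricting to finite grids gives $P(T)\le\bbP(\cL\ge0\text{ on }[1,T])$. Harris' inequality passes to the limit, so
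\[
\bbP(\cL\ge-1\text{ on }(0,1])\cdot P(T)\le\bbP(\cL\ge-1\text{ on }(0,T]).
\]
The first factor is positive, since $\cL$ dominates a Brownian motion from $0$. So \eqref{eq:FTZ} yields $\gamma_0\ge\frac3{16}$. The inequality $\gamma_1\ge\gamma_0$ is a special case of Theorem~\ref{thm:pascal}.

For the upper bound, start a particle from every site of $\bbZ$. Given the path $X$ of the particle from $0$, the systems on its two sides are independent until it dies. Its survival probability is therefore $\bbE[f_t(X)f_t(-X)]$.

By translation invariance, this is also the density of particles at time $t$. The initial colors alternate, so the density is the probability that two backward paths from adjacent bonds end at an odd distance. By reflection, it equals $\sum_{j\ge1\text{ odd}}(p_{j-1}-p_{j+1})=p_0(t)$. Since $f_t(X)$ decreases and $f_t(-X)$ increases with $X$, Harris' inequality gives
\[
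\big(\bbE f_t(X)\big)^2\ge\bbE[f_t(X)f_t(-X)]=p_0(t)\sim(8\pi t)^{-1/2}.
\]
Hence $\gamma_1\le\frac14$.

\subsection{The conditioned wall}\label{subsec:cond}

A wall of type 2 jumps up at rate at least $1$ and down at rate at most $1$. It therefore dominates a free walk, and $\gamma_2\ge\gamma_1$.

By Proposition~\ref{prop:exist}, we may compute $\gamma_2$ with $k=1$ and the initial condition (b). Let $X^y$ be the forward path from $y$. The descendants of the bond $y$ are the bonds between $X^y$ and $X^{y+1}$. Let $N_t$ be the number of $y\ge1$ such that $X^y$ meets $W$ by time $t$, and before it meets $X^{y+1}$. Then $L>W$ on $[0,t]$ exactly when these $N_t$ bonds are initially white. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\bbP^\uparrow(L>W\text{ on }[0,t])=\bbE^\uparrow\big[2^{-N_t}\big]\ge2^{-\bbE^\uparrow N_t}.
\end{equation}

\begin{lemma}\label{lem:mean}
We have $\bbE^\uparrow N_t\sim\frac2\pi\log t$ as $t\to\infty$.
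\end{lemma}

\begin{proof}
For each $y$, apply \eqref{eq:doob} at the meeting time of $X^y$ and $W$. The resulting expectation involves four free walks only up to their first collision. We may therefore realize $B$ and $W$ as the forward paths $X^{-1}$ and $X^0$.

Call a site occupied if a forward path from time $0$ is there. When $X^0+1$ is occupied, exactly one $y\geq1$ satisfies $X^y=X^0+1<X^{y+1}$. A meeting then occurs by a jump of $X^y$ or of $X^0$, each at rate $1$, leaving a gap $G$ or $G+1$ respectively. So $\bbE^\uparrow N_t=\int_0^t\mu(s)\,ds$, where
\[
\mu(s)=\bbE\big[2G_s+1\,;\ G_s\ge1,\ X^0_s+1\text{ is occupied}\big]=\bbE\big[2g+1\,;\ 0\text{ and }1\text{ are occupied}\big].
\]
Here $g$ is the distance from $0$ to the nearest occupied site on its left at time $s$. The second equality follows from translation invariance, since the labels $y$ with $X^{y-1}_s<X^y_s$ are in bijection with the occupied sites.

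The sites $0$ and $1$ are occupied when the backward paths from the bonds $-1,0,1$ are distinct. In addition, $g\le\ell$ when the one from $-\ell-1$ is also distinct from them. For three and four walks with successive gaps $(1,1)$ and $(\ell,1,1)$, the probabilities of no collision are
\[
2\pi_1-\pi_2\qquad\text{and}\qquad\pi_\ell\pi_1-\pi_{\ell+1}\pi_2+\pi_{\ell+2}\pi_1 .
\]
These are the classical Pfaffian formulas \cite{Ste}, and they can be checked in the same way as \eqref{eq:pf}. We sum their difference over $\ell\ge0$. With $\Sigma:=\sum_{\ell\ge1}(1-\pi_\ell)$, this gives
\[
\mu(s)=(2\pi_1-\pi_2)(2\Sigma+1)+2\pi_1^2 .
\]
By \eqref{eq:pi} and the identity $I_0(z)-I_2(z)=2I_1(z)/z$,
\[
2\pi_1-\pi_2=p_0-p_2=\frac{p_1}{2s}\sim\frac{(8\pi s)^{-1/2}}{2s},\qquad\Sigma\sim\bbE|Y_s|\sim\sqrt{\frac{8s}\pi},\qquad\pi_1^2\sim\frac1{2\pi s}.
\]
Hence $\mu(s)\sim\frac2{\pi s}$.
\end{proof}

Combined with \eqref{eq:jensen}, this gives $\gamma_2\le\frac{2\log2}\pi$ and completes the proof of Proposition~\ref{prop:gamma}.

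\subsection{Proofs of the main theorems}\label{subsec:final}

\begin{proof}[Proof of Theorems~\ref{thm:parity} and~\ref{thm:bounds}]
By Proposition~\ref{prop:gamma}, it suffices to prove Theorem~\ref{thm:parity} with
\[
\alpha=\gamma_1\qquad\text{and}\qquad\beta=\tfrac12+\gamma_2.
\]
Translate the $n$-th particle to the origin, and call its path $X$. It survives when it avoids two independent annihilating systems, started from $\{1,2,\dots\}$ and from $\{1-n,\dots,-1\}$.

Let $n$ be odd. Ignoring the left system gives $S_n(t)\le\bbE f_t(X)$. On the other hand, with probability $c_n>0$, the walk $X$ does not move before time $1$, and the left system disappears by then without visiting $0$. So $S_n(t)\ge c_n\bbE f_t(W)$, where $W$ is a wall of type 1 frozen on $[0,1]$. By Proposition~\ref{prop:exist}, both bounds are $t^{-\gamma_1+o(1)}$.

Let $n$ be even. The left system never becomes empty, and its particles stay weakly to the right of the forward path $B$ started from $1-n$. So survival requires $B<X$ on $[0,t]$. We use the Markov property at time $t/2$, the bound $\pi_\ell(t/2)\le C\ell/\sqrt t$, and \eqref{eq:doob} with $k=n-1$. This gives
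\[
S_n(t)\le C(n-1)\,t^{-1/2}\,\bbE^\uparrow f_{t/2}(W)=t^{-1/2-\gamma_2+o(1)}.
\]

Conversely, with probability $c_n>0$, the walk $X$ does not move before time $1$, and the left system avoids $0$ and is reduced to one particle at $-1$ at that time. Take a wall of type 2 with $k=1$, frozen on $[0,1]$. For every $\eps>0$, \eqref{eq:doob} gives
\[
S_n(t)\ge c_n\,\bbE^\uparrow\big[f_t(W)/G_t\big]\ge c_n\,t^{-1/2-\eps}\Big(\bbE^\uparrow f_t(W)-\bbP^\uparrow(G_t>t^{1/2+\eps})\Big).
\]
The last probability decays faster than any power of $t$, and $\gamma_2$ is finite. Letting $\eps\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Place the spins on the bonds. Color a bond white if its spin equals the initial spin of the bond $0$, and black otherwise. This is the voter model in which the bond $0$ starts white, and the others are independently black with probability $\rho=1-1/q$.

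While the domain is alive, the black bonds on its two sides evolve independently, and its length is $L+L'-1$. Its survival is thus the event of Proposition~\ref{prop:exist} for a wall of type 3. So the exponent $\psi(q)$ exists and is positive. The domain survives whenever the forward paths from $0$ and $1$ do not meet, which gives $\psi(q)\le\frac12$.
\end{proof}

\end{document}
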